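\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\Ell}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dual solutions in total variation minimization]{Optimal regularity of dual solutions in total variation minimization}
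\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the interior regularity that can be guaranteed for a dual solution of the Rudin--Osher--Fatemi problem. In dimension at most seven, every bounded datum admits a dual solution that is locally H\"older continuous of order $1/2$. The order improves to $(1+\alpha)/2$ for $\alpha$-H\"older data, so Lipschitz data admit locally Lipschitz dual solutions. For bounded data of bounded variation the same dual solution lies in $\W^{1,p}_{\loc}$ for all $p<2$. The H\"older exponents below one, the range of $p$ and the bound on the dimension are optimal.
\end{abstract}

\maketitle

\section{Introduction}

The denoising model of Rudin, Osher and Fatemi \cite{ROF} associates with a function $f\in\Ell^{\infty}(\Omega)$, on a bounded Lipschitz domain $\Omega\subseteq\R^{n}$, the minimizer $u\in\BV(\Omega)\cap\Ell^{2}(\Omega)$ of
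\begin{align}\label{rof}
\abs{Du}(\Omega)+\frac{1}{2}\int_{\Omega}(u-f)^{2}\,\ud x.
\end{align}
This minimizer is characterized by the existence of a vector field $z$ such that
\begin{align}\label{dual}
\abs{z}\leq1,\quad \dv z=u-f,\quad z\cdot\nu_{\Omega}=0,\quad \abs{Du}(\Omega)=\int_{\Omega}(f-u)u\,\ud x.
\end{align}
Such a field is called a \emph{dual solution} for $f$. It is normal to the level sets of $u$, and it is in general far from unique where $u$ is constant. The H\"older regularity of $u$ is well understood. Caselles, Chambolle and Novaga \cite{CCN} showed that $u$ inherits local H\"older continuity from $f$ if $n\leq7$, and continuity and Lipschitz continuity are inherited in all dimensions, by work of Mercier \cite{Mercier} and Porretta \cite{Porretta}.

Much less is known about $z$, although its regularity is what the numerical analysis of \eqref{rof} requires. The quasi-optimal finite element estimates of Chambolle and Pock \cite{CP} and Bartels \cite{Bartels} assume that there is a Lipschitz dual solution. Bartels, Tovey and Wassmer \cite{BTW} examined this hypothesis and found a bounded datum, for Dirichlet boundary conditions, such that no dual solution is H\"older continuous of order greater than $1/2$. Bartels and Kaltenbach \cite{BK} then proved error estimates in terms of the Sobolev regularity of a given dual solution. This leaves the problem of deducing regularity of some dual solution from properties of $f$. We know of no earlier result that provides even a continuous dual solution for all bounded data, or a Lipschitz one for all smooth data.

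We solve this problem in the interior of $\Omega$ by passing to one dimension higher. Set
\begin{align*}
T(\xi):=\frac{\xi}{\sqrt{1+\abs{\xi}^{2}}}\qquad(\xi\in\R^{n}).
\end{align*}
Up to sign, $T(\nabla v)$ is the horizontal part of the unit normal to the graph of a function $v$. Its values at two nearby points can therefore be read off from two vertical translates of that graph, and these do not cross. This leads to the following estimate, proved as Proposition \ref{holder estimate}. No bound on $v$ or $\nabla v$ is assumed.

\begin{proposition}\label{holder intro}
Let $2\leq n\leq7$, $\alpha\in[0,1]$ and $\Lambda\geq0$. Then there is a $C\geq0$ with the following property. If $v,g\in\Ce^{\infty}(B_{4})$ and $\eps\in(0,1]$ satisfy $\dv T(\nabla v)=g+\eps v$ and $\norm{g}_{\infty}+[g]_{\alpha,B_{4}}\leq\Lambda$, then
\begin{align*}
[T(\nabla v)]_{(1+\alpha)/2,B_{1}}\leq C.
\end{align*}
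\end{proposition}

An approximation argument turns this into a statement about arbitrary bounded vector fields, a special case of Theorem \ref{general theorem}.

\begin{corollary}\label{general intro}
Let $2\leq n\leq7$, and let $z_{0}\in\Ell^{\infty}(\Omega;\R^{n})$ satisfy $\abs{z_{0}}\leq1$ and $\dv z_{0}\in\Ell^{\infty}(\Omega)$. Then there is a $z\in\Ce^{0,1/2}_{\loc}(\Omega;\R^{n})$ with $\abs{z}\leq1$ that has the same divergence and the same normal trace as $z_{0}$.
\end{corollary}

The point is that the bound $\abs{z}\leq1$ is kept exactly. The next theorem is the main result of this article. It combines Theorem \ref{main theorem} with Propositions \ref{sharp holder}, \ref{sharp sobolev} and \ref{sharp dimension}.

\begin{theorem}\label{main intro}
Let $2\leq n\leq7$ and $f\in\Ell^{\infty}(\Omega)$. Then there is a dual solution $z$ for $f$ with the following properties.
\begin{itemize}
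\item[a)] $z\in\Ce^{0,1/2}_{\loc}(\Omega;\R^{n})$.
\item[b)] If $f\in\Ce^{0,\alpha}_{\loc}(\Omega)$ for some $\alpha\in(0,1]$, then $z\in\Ce^{0,(1+\alpha)/2}_{\loc}(\Omega;\R^{n})$.
\item[c)] If $f\in\BV(\Omega)$, then $z\in\W^{1,p}_{\loc}(\Omega;\R^{n})$ for all $p\in[1,2)$.
\end{itemize}
The exponent in a), the exponent in b) for each $\alpha<1$, and the range of $p$ in c) cannot be improved. For each $n\geq8$ there are a domain and a polynomial $f$ for which no dual solution is continuous.
\end{theorem}

On rectangular boxes, the usual domains in image processing, these statements hold up to the boundary (Corollary \ref{boxes}). There the hypothesis of a Lipschitz dual solution is thus satisfied for every Lipschitz datum. We do not treat boundary regularity on other domains.

Several ideas in the proof have a history. For minimal graphs with $n\leq7$, curvature estimates independent of the gradient are due to Simon \cite{Simon}. Solomon \cite{Solomon} used the Harnack inequality for neighbouring leaves to prove Lipschitz regularity of minimal foliations, and a comparison of neighbouring level sets also underlies \cite{CCN}. Replacing a degenerate equation by one for graphs and their vertical translates is familiar from Huisken and Ilmanen \cite{HI}. We select $z$ by maximizing $\int\sqrt{1-\abs{z}^{2}}$, the functional in Temam's dual of the minimal surface problem \cite{Temam}. Finally, for $n=2$ the constraint on $z$ is a Hamilton--Jacobi inequality for a stream function, and the case $\alpha=1$ of b) is a counterpart of Bernard's theorem \cite{Bernard} on $\Ce^{1,1}$ subsolutions for $\Ce^{2}$ Tonelli Hamiltonians.

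In Section \ref{background} we collect what we need about duality and almost minimal boundaries. The estimates for graphs are proved in Section \ref{graphs}, and they are applied to dual solutions in Section \ref{regularity}. Section \ref{additional} gives a consequence for the divergence equation and the examples that show optimality.

\subsection{Notation and terminology}

Throughout, $n\geq2$. We write $B(x,r)$ for open balls and $B_{r}:=B(0,r)\subseteq\R^{n}$. The outer unit normal of a set $E$ is $\nu_{E}$, its perimeter in an open set $U$ is $P(E;U)$, and $\partial E$ is the support of $D\ind_{E}$. For $\alpha\in[0,1]$ we let
\begin{align*}
[g]_{\alpha,U}:=\sup_{x,y\in U,\,x\neq y}\frac{\abs{g(x)-g(y)}}{\abs{x-y}^{\alpha}}.
\end{align*}
So $[g]_{0,U}$ is the oscillation of $g$, and $\Ce^{0,1}$ consists of Lipschitz functions. Points of $\R^{n+1}$ are written as $X=(x,s)$, and functions of $x$ are also regarded as functions of $X$. A set $E\subseteq\R^{n+1}$ is \emph{monotone} in $U$ if $\partial_{s}\ind_{E}\leq0$ in $U$, in the sense of distributions. Within a proof, $C$ and $c$ denote positive constants that depend only on the parameters fixed in the statement.

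A weight $\lambda>0$ in front of the integral in \eqref{rof} is removed by multiplying $u$ and $f$ by $\lambda$. This does not change the dual solutions.

\section{Duality and almost minimal boundaries}\label{background}

\subsection{Duality}

Let $\Omega$ be a bounded Lipschitz domain and $f\in\Ell^{\infty}(\Omega)$. The following facts are standard, see \cite{ACM,CCCNP}. The minimizer $u$ of \eqref{rof} is unique and satisfies $\norm{u}_{\infty}\leq\norm{f}_{\infty}$. A function $u\in\BV(\Omega)\cap\Ell^{2}(\Omega)$ is the minimizer if and only if \eqref{dual} holds for some $z\in\Ell^{\infty}(\Omega;\R^{n})$. The second and third conditions in \eqref{dual} together mean that $\dv(\ind_{\Omega}z)=\ind_{\Omega}(u-f)$ in the sense of distributions on $\R^{n}$. By approximation, the first three conditions imply
\begin{align}\label{subgradient}
\int_{\Omega}(f-u)w\,\ud x\leq\abs{Dw}(\Omega)\qquad(w\in\BV(\Omega)\cap\Ell^{2}(\Omega)).
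\end{align}
If they hold and $u\in\W^{1,1}(\Omega)$, then the last condition is equivalent to
\begin{align}\label{forced}
z=\frac{\nabla u}{\abs{\nabla u}}\qquad\text{almost everywhere on }\{\nabla u\neq0\}.
\end{align}
We will use the local regularity theorem from \cite{CCN}.

\begin{lemma}\label{primal}
Let $n\leq7$ and $\alpha\in(0,1]$, and let $\omega\subseteq\Omega$ be open. If $f\in\Ce^{0,\alpha}_{\loc}(\omega)$ then $u\in\Ce^{0,\alpha}_{\loc}(\omega)$.
\end{lemma}

Now let $\Omega\subseteq\R^{n}$ be any bounded open set and let $z_{0}\in\Ell^{\infty}(\Omega;\R^{n})$ satisfy $\abs{z_{0}}\leq1$. Set
\begin{align*}
\Ka(z_{0}):=\left\{z\in\Ell^{\infty}(\Omega;\R^{n})\mid \abs{z}\leq1,\ \dv(\ind_{\Omega}(z-z_{0}))=0\text{ on }\R^{n}\right\}.
\end{align*}
If $z_{0}$ is a dual solution for $f$, then $\Ka(z_{0})$ is the set of all dual solutions for $f$. The function $\Phi(\xi):=\sqrt{1-\abs{\xi}^{2}}$ is continuous and strictly concave on the closed unit ball. Hence
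\begin{align*}
S(z):=\int_{\Omega}\Phi(z)\,\ud x
\end{align*}
is strictly concave and weakly upper semicontinuous on $\{z\in\Ell^{2}(\Omega;\R^{n})\mid\abs{z}\leq1\}$. Since $\Ka(z_{0})$ is convex and weakly compact, $S$ has exactly one maximizer in $\Ka(z_{0})$. We call it the \emph{central element} of $\Ka(z_{0})$, or the \emph{central dual solution} if $z_{0}$ is a dual solution.

To approximate the central element we use the classical solvability of the capillary problem \cite{Gerhardt}.

\begin{lemma}\label{capillary}
Let $D\subseteq\R^{n}$ be bounded and open with smooth boundary, and let $\eps>0$, $g\in\Ce^{\infty}(\overline{D})$ and $\beta\in\Ce^{\infty}(\partial D)$ with $\abs{\beta}<1$. Then there is a $v\in\Ce^{2}(\overline{D})\cap\Ce^{\infty}(D)$ such that $\dv T(\nabla v)=g+\eps v$ in $D$ and $T(\nabla v)\cdot\nu_{D}=\beta$ on $\partial D$.
\end{lemma}

\subsection{Almost minimal boundaries}

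Let $U\subseteq\R^{n+1}$ be open and $\Lambda\geq0$. A set $E$ of locally finite perimeter in $U$ is a \emph{$\Lambda$-minimizer} in $U$ if
\begin{align*}
P(E;V)\leq P(F;V)+\Lambda\abs{E\triangle F}
\end{align*}
whenever $V\Subset U$ is open and $E\triangle F\Subset V$. A $0$-minimizer in $\R^{n+1}$ is called a \emph{global minimizer}. The next lemma summarizes the compactness and small excess regularity theorems for such sets, see \cite[Chapters 21--26]{Maggi}.

\begin{lemma}\label{compactness}
For $k\in\N$ let $E_{k}$ be a $\Lambda_{k}$-minimizer in $B(0,k)\subseteq\R^{n+1}$ and let $X_{k}\in\partial E_{k}$. Suppose that $\Lambda_{k}\to0$ and $X_{k}\to0$. Then a subsequence converges in $\Ell^{1}_{\loc}$ to a global minimizer $E$ with $0\in\partial E$.

If $E=\{\sigma>0\}$ in orthonormal coordinates $(y,\sigma)\in\R^{n}\times\R$, then along this subsequence $E_{k}$ eventually coincides in $B_{4}\times(-4,4)$ with $\{\sigma>h_{k}(y)\}$, where $\norm{h_{k}}_{\Ce^{1,1/4}(B_{4})}\to0$.
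\end{lemma}

We also use the following results from \cite[Chapter 28]{Maggi} and \cite[Chapter 17]{Giusti}. The dilates $E/R$ of a global minimizer $E$ with $0\in\partial E$ converge, along a sequence $R\to\infty$, to a cone that is a global minimizer with $0$ in its boundary. If this cone is a half-space then so is $E$. Every such cone is a half-space if $n\leq6$, and its boundary is smooth away from the origin if $n=7$.

Monotonicity gains one dimension, as in De Giorgi's work on the Bernstein problem \cite{DG}. We include the short argument.

\begin{lemma}\label{bernstein}
If $n\leq7$, then every monotone global minimizer $E\subseteq\R^{n+1}$ with $0\in\partial E$ is a half-space.
\end{lemma}
\begin{proof}
By the results just recalled, we may assume that $n=7$ and that $E$ is a cone. Then $\Gamma:=\partial E\cap\mathbb{S}^{7}$ is a smooth closed minimal hypersurface of the sphere. The function $\ph:=\nu_{E}\cdot e_{n+1}$ is nonnegative and homogeneous of degree zero, and it is a Jacobi field. Hence $\Delta_{\Gamma}\ph=-\abs{\II}^{2}\ph\leq0$, where $\II$ is the second fundamental form. So $\ph$ is constant on each component of $\Gamma$, and $\abs{\II}^{2}\ph=0$.

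If $\ph\equiv0$, then $E$ is invariant under vertical translations. Its boundary is then smooth at the origin as well, so the cone $E$ is a half-space. Otherwise $\II$ vanishes on some component of $\Gamma$, which is therefore an equator. Any other component would lie in an open hemisphere. This is impossible, because linear functions have mean zero on a closed minimal hypersurface of the sphere. So $\partial E$ is a hyperplane.
\end{proof}

\begin{lemma}\label{pairs}
Let $n\leq7$ and $\Lambda\geq0$. Then there is an $r_{0}\in(0,1/10)$ with the following property. Let $E_{1}\subseteq E_{0}$ be monotone $\Lambda$-minimizers in $B(X_{0},1)\subseteq\R^{n+1}$, and suppose that $X_{0}\in\partial E_{0}$, $X_{1}\in\partial E_{1}$ and $\abs{X_{0}-X_{1}}\leq r_{0}^{2}$. Then there are orthonormal coordinates $(y,\sigma)$ centered at $X_{0}$ such that, for $j\in\{0,1\}$, the set $E_{j}$ coincides in $B_{4r_{0}}\times(-4r_{0},4r_{0})$ with $\{\sigma>h_{j}(y)\}$, where
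\begin{align*}
\norm{r_{0}^{-1}h_{j}(r_{0}\,\cdot)}_{\Ce^{1,1/4}(B_{4})}\leq1.
\end{align*}
\end{lemma}
\begin{proof}
Otherwise there is a counterexample with $r_{0}=1/k$ for every large $k$. Translate $X_{0}$ to the origin and dilate by the factor $k$. This gives two sequences of monotone $\Lambda/k$-minimizers in $B(0,k)$, with boundary points that tend to $0$. By Lemmas \ref{compactness} and \ref{bernstein}, they converge along a subsequence to two half-spaces with $0$ in their boundaries. One of these contains the other, so they are equal. The second part of Lemma \ref{compactness} now gives a contradiction.
\end{proof}

\section{Estimates for graphs}\label{graphs}

In this section $2\leq n\leq7$, $\eps\in(0,1]$ and $\Lambda\geq0$, and $v,g\in\Ce^{\infty}(B_{4})$ satisfy
\begin{align}\label{graph equation}
\dv T(\nabla v)=g+\eps v\quad\text{in }B_{4},\qquad\norm{g}_{\infty}\leq\Lambda.
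\end{align}
We write
\begin{align*}
z:=T(\nabla v),\qquad\ph:=(1+\abs{\nabla v}^{2})^{-1/2},\qquad G:=g+\eps v,\qquad N:=(-z,\ph).
\end{align*}
Then $N$ is a unit vector field on $B_{4}\times\R$ with $\dv N=-G$. For each $\ell\in\R$ it restricts to the outer normal of $\{s<v(x)-\ell\}$. The first statement below is the height estimate of Concus and Finn \cite{CF}.

\begin{lemma}\label{height}
On $B_{3}$ one has $\abs{\eps v}\leq n+\Lambda$ and $\abs{G}\leq n+2\Lambda$. For each $\ell\in\R$, the set $\{s<v(x)-\ell\}$ is a monotone $(n+2\Lambda)$-minimizer in $B_{3}\times\R$.
\end{lemma}
\begin{proof}
Fix $x_{0}\in B_{3}$ and let $w(x):=-\sqrt{1-\abs{x-x_{0}}^{2}}$. Then $\dv T(\nabla w)=n$ in $B(x_{0},1)$, and the radial derivative of $w$ tends to $+\infty$ at the boundary. So $v-w$ attains its maximum over the closed ball at an interior point $x_{1}$. There $\nabla v=\nabla w$ and $\nabla^{2}v\leq\nabla^{2}w$, hence $G(x_{1})\leq n$. Since $w(x_{0})\leq w(x_{1})$, we obtain $\eps v(x_{0})\leq\eps v(x_{1})\leq n+\Lambda$. The same argument applies to $-v$.

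Let $E:=\{s<v(x)-\ell\}$ and $E\triangle F\Subset V\Subset B_{3}\times\R$. The divergence theorem yields
\begin{align*}
P(E;V)=\int_{\partial^{*}F\cap V}N\cdot\nu_{F}\,\ud\Ha^{n}+\int_{V}(\ind_{E}-\ind_{F})\dv N\,\ud X,
\end{align*}
which is at most $P(F;V)+(n+2\Lambda)\abs{E\triangle F}$.
\end{proof}

For the rest of this section, $r_{0}$ is the radius that Lemma \ref{pairs} provides for the constant $n+2\Lambda$.

\subsection{H\"older estimates}

We can now prove Proposition \ref{holder intro}.

\begin{proposition}\label{holder estimate}
Let $\alpha\in[0,1]$ and suppose, in addition to \eqref{graph equation}, that $[g]_{\alpha,B_{4}}\leq\Lambda$. Then $[z]_{(1+\alpha)/2,B_{1}}\leq C$, where $C$ depends only on $n$, $\alpha$ and $\Lambda$.
\end{proposition}
\begin{proof}
Let $x_{0},x_{1}\in B_{1}$ be distinct and set $r:=\abs{x_{0}-x_{1}}$. Since $\abs{z}\leq1$, we may assume that $r\leq r_{0}^{2}$. By symmetry we may also assume that $\ell:=v(x_{1})-v(x_{0})\geq0$. For $j\in\{0,1\}$ let
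\begin{align*}
E_{j}:=\{s<v(x)-j\ell\},\qquad X_{j}:=(x_{j},v(x_{0}))\in\partial E_{j}.
\end{align*}
Then $E_{1}\subseteq E_{0}$ and $\abs{X_{0}-X_{1}}=r$, so Lemma \ref{pairs} applies. The resulting functions $h_{0}\leq h_{1}$ are smooth. In the coordinates of that lemma, $X_{0}=(0,0)$ and $X_{1}=(y_{1},h_{1}(y_{1}))$, with $\abs{y_{1}}\leq r$ and $\abs{h_{1}(y_{1})}\leq r$. The outer normal of $E_{j}$ at $X_{j}$ is $N(x_{j})$. Therefore
\begin{align}\label{normals}
\abs{z(x_{0})-z(x_{1})}\leq\abs{\nabla h_{0}(0)-\nabla h_{0}(y_{1})}+\abs{\nabla\delta(y_{1})},
\end{align}
where $\delta:=h_{1}-h_{0}\geq0$. Moreover, $\delta(y_{1})\leq2r$.

Let $q$ be the function $(x,s)\mapsto g(x)+\eps s$, written in the coordinates $(y,\sigma)$. The mean curvature $\dv N$ of $\partial E_{j}$ equals $-q-j\eps\ell$, so
\begin{align}\label{curvature equation}
-\dv T(\nabla h_{j})=q(y,h_{j}(y))+j\eps\ell\qquad(y\in B_{4r_{0}}).
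\end{align}
For $j=0$ this is a uniformly elliptic equation in nondivergence form, with coefficients that are bounded in $\Ce^{0,1/4}$. Its right-hand side is bounded by Lemma \ref{height}, and it is bounded in $\Ce^{0,\alpha}$ if $\alpha>0$. If $\alpha=0$, the interior $\W^{2,2n}$ estimate \cite[Theorem 9.11]{GT} bounds $h_{0}$ in $\Ce^{1,1/2}(B_{r_{0}})$. If $\alpha>0$, the Schauder estimate \cite[Theorem 6.2]{GT} bounds $h_{0}$ in $\Ce^{2}(B_{r_{0}})$. In both cases
\begin{align}\label{tangential}
\abs{\nabla h_{0}(0)-\nabla h_{0}(y_{1})}\leq Cr^{(1+\alpha)/2}.
\end{align}

It remains to estimate $\nabla\delta(y_{1})$. Subtracting the two equations in \eqref{curvature equation} gives
\begin{align*}
-\dv(a\nabla\delta)=\eps\ell+q(y,h_{1})-q(y,h_{0}),\qquad a:=\int_{0}^{1}T'(\nabla h_{0}+t\nabla\delta)\,\ud t.
\end{align*}
The matrix $a$ is symmetric, uniformly elliptic and bounded in $\Ce^{0,1/4}$. As $r\leq1$,
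\begin{align*}
\abs{q(y,h_{1})-q(y,h_{0})}\leq\Lambda\delta^{\alpha}+\delta\leq(\Lambda+1)r^{\alpha}(1+\delta/r).
\end{align*}
Set $\rho:=r_{0}r^{(1-\alpha)/2}\leq r_{0}$, and for $y\in B_{3}$ let
\begin{align*}
w(y):=1+\frac{\delta(y_{1}+\rho y)}{r},\qquad\tilde{a}(y):=a(y_{1}+\rho y).
\end{align*}
Since $\rho^{2}/r=r_{0}^{2}r^{-\alpha}$, we obtain
\begin{align}\label{rescaled}
-\dv(\tilde{a}\nabla w)=\gamma+dw\quad\text{in }B_{3},\qquad w\geq1,\qquad w(0)\leq3,
\end{align}
where $d$ is a function with $\abs{d}\leq\Lambda+1$ and $\gamma:=r_{0}^{2}r^{-\alpha}\eps\ell\geq0$ is a constant.

We claim that $\gamma\leq C$. Because $\gamma\geq0$, the weak Harnack inequality \cite[Theorem 8.18]{GT} applies to $w$ and yields $\int_{B_{1}}w\leq Cw(0)\leq C$. Fix a nonzero $\eta\in\Ce^{\infty}_{c}(B_{1})$ with $\eta\geq0$, and test \eqref{rescaled} with $\eta^{2}/w$. This gives
\begin{align*}
\int(\gamma+dw)\frac{\eta^{2}}{w}=\int\Big(\frac{2\eta}{w}\,\tilde{a}\nabla w\cdot\nabla\eta-\frac{\eta^{2}}{w^{2}}\,\tilde{a}\nabla w\cdot\nabla w\Big)\leq\int\tilde{a}\nabla\eta\cdot\nabla\eta.
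\end{align*}
Hence $\gamma\int\eta^{2}/w\leq C$. On the other hand, $\int\eta^{2}/w\geq(\int\eta)^{2}/\int_{B_{1}}w\geq c$ by the Cauchy--Schwarz inequality. This proves the claim.

Since $w\geq1$, it follows that $-\dv(\tilde{a}\nabla w)=\tilde{d}w$ with $\abs{\tilde{d}}\leq C$. The Harnack inequality \cite[Theorem 8.20]{GT} shows that $w\leq C$ on $B_{1/2}$, and the interior gradient estimate \cite[Theorem 8.32]{GT} then shows that $\abs{\nabla w(0)}\leq C$. Thus
\begin{align*}
\abs{\nabla\delta(y_{1})}\leq Cr/\rho\leq Cr^{(1+\alpha)/2}.
\end{align*}
Together with \eqref{normals} and \eqref{tangential}, this is the required estimate.
\end{proof}

\begin{remark}
The shift $\ell$ is not bounded uniformly in $\eps$, and no modulus of continuity of $\eps v$ was assumed. The proof works because $\ell$ enters \eqref{rescaled} with a favourable sign.
\end{remark}

\subsection{Sobolev estimates}

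The area of the graph of $v$ is not controlled by $\Lambda$. We will cut the graph into pieces of fixed size and apply the following lemma to $\ph$ on each piece. Both sides of the inequality are homogeneous of degree one in $\ph$, which will allow us to sum over any number of pieces. The use of a bounded function of the solution as a test function goes back to the theory of equations with $\Ell^{1}$ data \cite{BG}.

\begin{lemma}\label{L1 lemma}
Let $p\in[1,2)$, let $a$ be a smooth, symmetric, bounded and uniformly elliptic matrix field on $B_{4}$, and let $w\in\Ce^{\infty}(B_{4})$ be strictly positive. Then
\begin{align*}
\int_{B_{1}}\abs{\nabla w}^{p}w^{1-p}\leq C\int_{B_{4}}\big(w+\abs{\dv(a\nabla w)}\big),
\end{align*}
where $C$ depends only on $n$, $p$ and the ellipticity bounds of $a$.
\end{lemma}
\begin{proof}
By homogeneity we may assume that the integral on the right equals $1$. On $B_{3}$ write $w=w_{1}+w_{2}$, where $w_{1}\in\W^{1,2}_{0}(B_{3})$ and $\dv(a\nabla w_{2})=0$. Then $\norm{w_{1}}_{\W^{1,1}(B_{3})}\leq C$, by the estimate for the Dirichlet problem with $\Ell^{1}$ data \cite{LSW}. So $\norm{w_{2}}_{\Ell^{1}(B_{3})}\leq C$, and local boundedness of solutions and the Caccioppoli inequality give $\norm{w_{2}}_{\W^{1,2}(B_{2})}\leq C$. With the Sobolev inequality we obtain
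\begin{align}\label{L1 bounds}
\int_{B_{2}}\big(\abs{\nabla w}+w^{n/(n-1)}\big)\leq C.
\end{align}

Let $\tau:=(2-p)/(p(n-1))$, and set $\psi(t):=t^{\tau}/(1+t^{\tau})$ and $M(t):=\max(t,1/t)$ for $t>0$. Then $0\leq\psi\leq1$ and $\psi'(t)\geq\frac{\tau}{4}t^{-1}M(t)^{-\tau}$. Choose $\eta\in\Ce_{c}^{\infty}(B_{2})$ with $\eta\geq0$ and $\eta=1$ on $B_{1}$. By \eqref{L1 bounds},
\begin{align*}
\int\eta\,\psi'(w)\,a\nabla w\cdot\nabla w=-\int\psi(w)\big(\eta\dv(a\nabla w)+a\nabla w\cdot\nabla\eta\big)\leq C.
\end{align*}
H\"older's inequality yields
\begin{align*}
\int_{B_{1}}\abs{\nabla w}^{p}w^{1-p}\leq\Big(\int_{B_{1}}\frac{\abs{\nabla w}^{2}}{wM(w)^{\tau}}\Big)^{p/2}\Big(\int_{B_{1}}wM(w)^{1/(n-1)}\Big)^{1-p/2}.
\end{align*}
We have just bounded the first factor. The second is bounded by \eqref{L1 bounds}, since $tM(t)^{1/(n-1)}\leq1+t^{n/(n-1)}$ for $t>0$.
\end{proof}

\begin{proposition}\label{sobolev estimate}
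Let $p\in[1,2)$ and suppose that \eqref{graph equation} holds. Then
\begin{align*}
\int_{B_{1}}\abs{\nabla z}^{p}\,\ud x\leq C\Big(1+\int_{B_{4}}\abs{\nabla g}\,\ud x\Big),
\end{align*}
where $C$ depends only on $n$, $p$ and $\Lambda$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the graph of $v$ and $\II$ its second fundamental form. We identify functions on $\Sigma$ with functions of $x$, so that $\ud x=\ph\,\ud\Ha^{n}$ on $\Sigma$ and $\abs{\II}^{2}=\sum_{i,j}\partial_{i}z_{j}\,\partial_{j}z_{i}$.

The derivative of $N$ along $\Sigma$ has norm $\abs{\II}$. To find its normal derivative, write $e_{n+1}=e^{\top}+\ph N$ with $e^{\top}$ tangent to $\Sigma$. Symmetry of $\II$ gives $\partial_{e^{\top}}N=\nabla_{\Sigma}\ph$. Since $\partial_{s}N=0$, it follows that $\partial_{N}N=-\nabla_{\Sigma}\ph/\ph$. Hence
\begin{align}\label{gradient of z}
\abs{\nabla z}\leq\abs{\II}+\frac{\abs{\nabla_{\Sigma}\ph}}{\ph}.
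\end{align}
Next, take the vertical component of the identity $\Delta_{\Sigma}N=-\abs{\II}^{2}N+\nabla_{\Sigma}(\dv N)$. This gives $\Delta_{\Sigma}\ph=-(\abs{\II}^{2}+z\cdot\nabla G)\ph$. As $z\cdot\nabla v\geq0$, we obtain
\begin{align}\label{jacobi}
\abs{\Delta_{\Sigma}\ph}\leq\mu\ph,\qquad\mu:=\abs{\II}^{2}+\eps z\cdot\nabla v+\abs{\nabla g}.
\end{align}

We now bound the integral of $\mu$. Choose $\eta\in\Ce^{\infty}_{c}(B_{3})$ with $\eta\geq0$ and $\eta=1$ on $B_{2}$. From $\dv z=G$ one computes that
\begin{align*}
\sum_{i,j}\partial_{i}\partial_{j}(z_{i}z_{j})=\abs{\II}^{2}+2\dv(Gz)-G^{2}.
\end{align*}
Integration by parts and Lemma \ref{height} therefore yield
\begin{align*}
\int\eta\abs{\II}^{2}\,\ud x&=\int\big(\nabla^{2}\eta\,z\cdot z+2Gz\cdot\nabla\eta+\eta G^{2}\big)\,\ud x\leq C,\\
\int\eta\,\eps z\cdot\nabla v\,\ud x&=-\int\eps v\,(\eta G+z\cdot\nabla\eta)\,\ud x\leq C.
\end{align*}
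Consequently,
\begin{align}\label{mass}
\int_{B_{2}}\abs{\II}^{2}\,\ud x\leq C\qquad\text{and}\qquad\int_{B_{2}}\mu\,\ud x\leq C+\int_{B_{4}}\abs{\nabla g}\,\ud x.
\end{align}

Let $(X_{i})_{i}$ be a maximal $r_{0}/2$-separated subset of $\Sigma\cap(B_{1}\times\R)$. Apply Lemma \ref{pairs} at $X_{i}$, with both sets equal to the subgraph of $v$ and both points equal to $X_{i}$. Let $\Sigma_{i}'\subseteq\Sigma_{i}$ be the parts of the resulting graph that lie over $B_{r_{0}}$ and $B_{4r_{0}}$. The sets $\Sigma_{i}'$ cover $\Sigma\cap(B_{1}\times\R)$. Moreover, $\Sigma_{i}\subseteq B(X_{i},6r_{0})\subseteq B_{2}\times\R$, so the overlap of the sets $\Sigma_{i}$ is bounded in terms of $n$.

In the graph coordinates on $\Sigma_{i}$ one has $\Delta_{\Sigma}=J^{-1}\dv(a\nabla\,\cdot)$, where the area element $J$ satisfies $1\leq J\leq\sqrt{2}$ and $a$ has absolute ellipticity bounds. After a dilation by $r_{0}$, Lemma \ref{L1 lemma} and \eqref{jacobi} give
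\begin{align*}
\int_{\Sigma_{i}'}\abs{\nabla_{\Sigma}\ph}^{p}\ph^{1-p}\,\ud\Ha^{n}\leq C\int_{\Sigma_{i}}(1+\mu)\ph\,\ud\Ha^{n}.
\end{align*}
Sum over $i$ and use that $\ph\,\ud\Ha^{n}=\ud x$ on both sides. This yields
\begin{align*}
\int_{B_{1}}\Big(\frac{\abs{\nabla_{\Sigma}\ph}}{\ph}\Big)^{p}\,\ud x\leq C\int_{B_{2}}(1+\mu)\,\ud x.
\end{align*}
The proposition now follows from \eqref{gradient of z} and \eqref{mass}.
\end{proof}

\section{Regularity results}\label{regularity}

The estimates of the previous section are uniform in $\eps$, and we now pass to the limit. The following theorem contains Corollary \ref{general intro}.

\begin{theorem}\label{general theorem}
Let $2\leq n\leq7$, let $\Omega\subseteq\R^{n}$ be bounded and open, and let $z_{0}\in\Ell^{\infty}(\Omega;\R^{n})$ satisfy $\abs{z_{0}}\leq1$. Let $z$ be the central element of $\Ka(z_{0})$. Suppose that $\omega'\Subset\omega\subseteq\Omega$ are open, and that $g:=\dv z_{0}$ satisfies $\norm{g}_{\Ell^{\infty}(\omega)}\leq\Lambda$.
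\begin{itemize}
\item[a)] If $\alpha\in[0,1]$ and $[g]_{\alpha,\omega}\leq\Lambda$, then $z$ has a representative with
\begin{align*}
[z]_{(1+\alpha)/2,\omega'}\leq C(n,\alpha,\Lambda,\omega,\omega').
\end{align*}
\item[b)] If $g\in\BV(\omega)$ and $p\in(1,2)$, then $z\in\W^{1,p}(\omega';\R^{n})$ and
\begin{align*}
\int_{\omega'}\abs{\nabla z}^{p}\,\ud x\leq C(n,p,\Lambda,\omega,\omega')\big(1+\abs{Dg}(\omega)\big).
\end{align*}
\end{itemize}
\end{theorem}
\begin{proof}
Let $D_{k}\Subset\Omega$, for $k\in\N$, be increasing smoothly bounded open sets with union $\Omega$. Let $\varrho_{k}$ be a standard mollifier with radius less than both $1/k$ and the distance from $D_{k}$ to $\partial\Omega$. On $\overline{D_{k}}$ set
\begin{align*}
\zeta_{k}:=(1-1/k)\,\varrho_{k}\ast z,\qquad g_{k}:=\dv\zeta_{k}.
\end{align*}
Since $\abs{\zeta_{k}}<1$, Lemma \ref{capillary} provides a function $v_{k}$ such that $z_{k}:=T(\nabla v_{k})$ satisfies
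\begin{align}\label{approximate problem}
\dv z_{k}=g_{k}+v_{k}/k\quad\text{in }D_{k},\qquad z_{k}\cdot\nu_{D_{k}}=\zeta_{k}\cdot\nu_{D_{k}}\quad\text{on }\partial D_{k}.
\end{align}
Extend $z_{k}$, $\zeta_{k}$ and $v_{k}$ by zero outside $D_{k}$.

We first show that $z_{k}\to z$ weakly in $\Ell^{2}(\Omega;\R^{n})$. On $D_{k}$ one has $\nabla\Phi(z_{k})=-\nabla v_{k}$, so concavity of $\Phi$ gives $\Phi(z_{k})-\Phi(\zeta_{k})\geq\nabla v_{k}\cdot(\zeta_{k}-z_{k})$. Integrate by parts and use \eqref{approximate problem} to obtain
\begin{align}\label{entropy}
\frac{1}{k}\int_{\Omega}v_{k}^{2}\,\ud x\leq S(z_{k})-S(\zeta_{k})\leq\abs{\Omega}.
\end{align}
In particular $v_{k}/k\to0$ in $\Ell^{2}(\R^{n})$. Also, $\dv(z_{k}-\zeta_{k})=v_{k}/k$ on $\R^{n}$ by \eqref{approximate problem}, and $\zeta_{k}\to z$ almost everywhere in $\Omega$. So each weak limit point $\tilde{z}$ of $(z_{k})_{k}$ belongs to $\Ka(z)=\Ka(z_{0})$. By \eqref{entropy} and weak upper semicontinuity,
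\begin{align*}
S(\tilde{z})\geq\lim_{k\to\infty}S(\zeta_{k})=S(z).
\end{align*}
As the maximizer is unique, $\tilde{z}=z$. This proves the weak convergence.

Now fix $R\in(0,1]$ such that $B(x_{0},5R)\subseteq\omega$ for all $x_{0}\in\overline{\omega'}$. For such $x_{0}$ and large $k$ one has $B(x_{0},4R)\subseteq D_{k}$, and $g_{k}=(1-1/k)\varrho_{k}\ast g$ on this ball. So the supremum norm, the H\"older seminorm and the total variation of $g_{k}$ on $B(x_{0},4R)$ are at most those of $g$ on $\omega$. The function $R^{-1}v_{k}(x_{0}+R\,\cdot)$ satisfies \eqref{graph equation}, with $\eps=R^{2}/k$ and with $Rg_{k}(x_{0}+R\,\cdot)$ in place of $g$. Propositions \ref{holder estimate} and \ref{sobolev estimate} therefore bound $z_{k}$ on $B(x_{0},R)$, uniformly in $k$. These bounds pass to $z$, by the Arzel\`a--Ascoli theorem in case a) and by weak lower semicontinuity in case b). Finally, cover $\overline{\omega'}$ by finitely many balls $B(x_{0},R/2)$. Pairs of points at distance at least $R/2$ are dealt with by the bound $\abs{z}\leq1$.
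\end{proof}

We come to the positive part of Theorem \ref{main intro}, in a localized form.

\begin{theorem}\label{main theorem}
Let $2\leq n\leq7$, let $\Omega\subseteq\R^{n}$ be a bounded Lipschitz domain and let $f\in\Ell^{\infty}(\Omega)$. Then the central dual solution $z$ for $f$ belongs to $\Ce^{0,1/2}_{\loc}(\Omega;\R^{n})$. Moreover, the following hold for each open $\omega\subseteq\Omega$.
\begin{itemize}
\item[a)] If $\alpha\in(0,1]$ and $f\in\Ce^{0,\alpha}_{\loc}(\omega)$, then $z\in\Ce^{0,(1+\alpha)/2}_{\loc}(\omega;\R^{n})$.
\item[b)] If $f\in\BV_{\loc}(\omega)$, then $z\in\W^{1,p}_{\loc}(\omega;\R^{n})$ for all $p\in[1,2)$.
\end{itemize}
\end{theorem}
\begin{proof}
The function $g:=\dv z=u-f$ satisfies $\norm{g}_{\infty}\leq2\norm{f}_{\infty}$, so the first statement is the case $\alpha=0$ of Theorem \ref{general theorem}. In case a), Lemma \ref{primal} shows that $g\in\Ce^{0,\alpha}_{\loc}(\omega)$. In case b), $g\in\BV_{\loc}(\omega)$ because $u\in\BV(\Omega)$. Apply Theorem \ref{general theorem} on relatively compact open subsets of $\omega$.
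\end{proof}

\begin{remark}\label{other boundary conditions}
Theorem \ref{general theorem} does not involve boundary conditions, and it preserves the normal trace. It therefore applies equally to the Dirichlet problem. In particular, the datum from \cite[Section 3]{BTW} admits a dual solution that is locally H\"older continuous of order $1/2$, exactly the threshold found there.
\end{remark}

\begin{corollary}\label{boxes}
Let $2\leq n\leq7$, let $\Omega$ be a product of $n$ bounded open intervals, and let $z$ be the central dual solution for $f\in\Ell^{\infty}(\Omega)$. Then $z\in\Ce^{0,1/2}(\overline{\Omega};\R^{n})$. If $f\in\Ce^{0,\alpha}(\overline{\Omega})$ for some $\alpha\in(0,1]$, then $z\in\Ce^{0,(1+\alpha)/2}(\overline{\Omega};\R^{n})$. If $f\in\BV(\Omega)$, then $z\in\W^{1,p}(\Omega;\R^{n})$ for all $p\in[1,2)$.
\end{corollary}
\begin{proof}
Let $\Omega^{*}$ be the concentric box with three times the side lengths. Let $\pi:\Omega^{*}\to\overline{\Omega}$ be the map that folds the $3^{n}$ copies of $\Omega$ onto $\Omega$ by reflections, and set $z^{*}:=(\pi')^{\top}(z\circ\pi)$. Then $u\circ\pi$ and $z^{*}$ satisfy \eqref{dual} on $\Omega^{*}$ for the datum $f\circ\pi$. For $\xi\in\Ka(z^{*})$ define
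\begin{align*}
\bar{\xi}(x):=3^{-n}\sum_{\pi(y)=x}\pi'(y)\xi(y)\qquad(x\in\Omega).
\end{align*}
Testing with $w\circ\pi$, for $w\in\Ce^{\infty}_{c}(\R^{n})$, shows that $\bar{\xi}\in\Ka(z)$. By concavity, $S(\xi)\leq3^{n}S(\bar{\xi})\leq3^{n}S(z)=S(z^{*})$. So $z^{*}$ is the central dual solution for $f\circ\pi$. Composition with $\pi$ preserves the assumptions on $f$, and $\Omega\Subset\Omega^{*}$. Hence Theorem \ref{main theorem} applies.
\end{proof}

\section{Additional results}\label{additional}

Bourgain and Brezis \cite{BB} proved that $\dv z=g$ has continuous solutions for $g\in\Ell^{n}$. For bounded $g$ our results show that continuity is compatible with the least possible supremum norm. Solutions of least norm are the optimal fields in maximal flow problems of the type studied by Strang \cite{Strang}.

\begin{corollary}\label{least norm}
Let $2\leq n\leq7$, let $\Omega\subseteq\R^{n}$ be a bounded Lipschitz domain, and let $g\in\Ell^{\infty}(\Omega)$ have mean zero. Then the problem $\dv z=g$, $z\cdot\nu_{\Omega}=0$ has a solution of least supremum norm that belongs to $\Ce^{0,1/2}_{\loc}(\Omega;\R^{n})$. If $g\in\Ce^{0,\alpha}_{\loc}(\Omega)$ for some $\alpha\in(0,1]$, then this solution belongs to $\Ce^{0,(1+\alpha)/2}_{\loc}(\Omega;\R^{n})$.
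\end{corollary}
\begin{proof}
We may assume that $g\neq0$. A bounded solution exists by the Poincar\'e inequality in $\W^{1,1}(\Omega)$ and the Hahn--Banach theorem. By weak$^{*}$ compactness there is a solution $z_{0}$ of least norm. Apply Theorem \ref{general theorem} to $z_{0}/\norm{z_{0}}_{\infty}$.
\end{proof}

\subsection{Optimality of the exponents}

Let $Q:=(-1,1)^{n}$. We will construct $u$ and $z$ first, and then set $f:=u-\dv z$. For a locally Lipschitz function $b$ of $(x_{1},x_{2})$, the unit vector field $Z_{b}:=(1+b^{2})^{-1/2}(-b,1,0,\ldots,0)$ satisfies
\begin{align}\label{burgers}
\dv Z_{b}=-(1+b^{2})^{-3/2}(\partial_{1}b+b\,\partial_{2}b).
\end{align}
Moreover, if $\psi$ is a smooth function of $x_{1}$ without zeros and $t_{0}\in\R$, then
\begin{align}\label{linear profile}
b=(x_{2}-t_{0})\frac{\psi'}{\psi}\qquad\text{implies}\qquad\partial_{1}b+b\,\partial_{2}b=(x_{2}-t_{0})\frac{\psi''}{\psi}.
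\end{align}
Fix $\eta\in\Ce^{\infty}_{c}(-1,1)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1/2,1/2]$. The first example is based on two touching level sets, as is the example for $\alpha=0$ in \cite{BTW}.

\begin{proposition}\label{sharp holder}
Let $n\geq2$ and $\alpha\in[0,1)$. Then there is an $f\in\Ell^{\infty}(Q)$ with $[f]_{\alpha,Q}<\infty$ such that no dual solution for $f$ is H\"older continuous of order greater than $(1+\alpha)/2$ near the origin.
\end{proposition}
\begin{proof}
Set $m:=2/(1-\alpha)$. Let $\psi:[-1,1]\to[0,1/4]$ be smooth and positive away from $0$, constant near $\pm1$, and equal to $\abs{x_{1}}^{m}$ near $0$. Let $\chi(t):=\max(-1,\min(t,1))$, and define
\begin{align*}
b:=\psi'(x_{1})\,\chi(x_{2}/\psi(x_{1})),\qquad\kappa:=\psi''(x_{1})\,\chi(x_{2}/\psi(x_{1}))
\end{align*}
for $x_{1}\neq0$, with $b=\kappa=0$ for $x_{1}=0$. Then $b$ is continuous, and $\partial_{1}b+b\,\partial_{2}b=\kappa$ almost everywhere by \eqref{linear profile}. The field $z:=\eta(x_{2})Z_{b}$ is continuous, has zero normal trace on $\partial Q$, and satisfies
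\begin{align*}
\dv z=\eta'(x_{2})(1+b^{2})^{-1/2}-\eta(x_{2})(1+b^{2})^{-3/2}\kappa.
\end{align*}

Near $x_{1}=0$ one has $\abs{\nabla(b^{2})}\leq C\abs{x_{1}}^{m-2}$, so $b^{2}$ is Lipschitz. Also,
\begin{align*}
\abs{\kappa}\leq C\abs{x_{1}}^{m-2},\qquad\abs{\partial_{1}\kappa}\leq C\abs{x_{1}}^{m-3},\qquad\abs{\partial_{2}\kappa}\leq C\abs{x_{1}}^{-2}.
\end{align*}
In particular, $\kappa$ is bounded. Suppose that $\alpha>0$. A step of length $t\leq2$ in the variable $x_{1}$ changes $\kappa$ by at most $Ct^{\min(1,m-2)}\leq Ct^{\alpha}$. A step in the variable $x_{2}$ changes it by at most $C\min(\abs{x_{1}}^{m-2},t\abs{x_{1}}^{-2})\leq Ct^{\alpha}$, because $(m-2)(1-\alpha)=2\alpha$. Hence $[\dv z]_{\alpha,Q}<\infty$ in all cases.

The Lipschitz function
\begin{align*}
u(x):=\operatorname{sgn}(x_{2})\min\big((\abs{x_{2}}-\psi(x_{1}))_{+},1/4\big)
\end{align*}
satisfies \eqref{forced}. It is therefore the minimizer for $f:=u-\dv z$, and $[f]_{\alpha,Q}<\infty$. By \eqref{forced}, each dual solution equals $z$ almost everywhere on $\{\psi<\abs{x_{2}}<\psi+1/4\}$. If it is continuous near $0$, then for small $x_{1}\neq0$ its values at the two points $(x_{1},\pm\abs{x_{1}}^{m},0,\ldots,0)$ differ by at least $\abs{x_{1}}^{m-1}$. Since $(m-1)/m=(1+\alpha)/2$, the statement follows.
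\end{proof}

\begin{proposition}\label{sharp sobolev}
Let $n\geq2$. Then there is an $f\in\W^{1,1}(Q)\cap\Ell^{\infty}(Q)$ for which no dual solution belongs to $\W^{1,2}_{\loc}(Q;\R^{n})$.
\end{proposition}
\begin{proof}
Let $a_{k}:=c_{0}k^{-1}\log^{-2}(k+1)$ for $k\in\N$, with $c_{0}$ such that $\sum_{k}a_{k}=1/4$. Then $\sum_{k}a_{k}\log(1/a_{k})=\infty$. Define
\begin{align*}
\psi_{k}(x_{1}):=a_{k}\big(a_{k}^{2}+\sin^{2}(\pi x_{1}/2)\big)^{1/2}.
\end{align*}
Then $0<\psi_{k}<3a_{k}/2$ and $\psi_{k}'(\pm1)=0$. Direct differentiation shows that, uniformly in $k$,
\begin{gather}
\abs{\psi_{k}'}\leq Ca_{k},\qquad\abs{\psi_{k}''}\leq C,\qquad\int_{-1}^{1}\big(\abs{\psi_{k}''}+a_{k}\abs{\psi_{k}'''}\big)\leq Ca_{k},\label{upper bounds}\\
\int_{-1/2}^{1/2}\frac{(\psi_{k}')^{2}}{\psi_{k}}\geq ca_{k}\log(1/a_{k}).\label{lower bound}
\end{gather}
Set $t_{k}:=x_{2}-2\sum_{j<k}a_{j}$, so that the strips $\{0\leq t_{k}<2a_{k}\}$ partition $\{0\leq x_{2}<1/2\}$. Let
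\begin{align*}
\theta_{k}:=\Big(\min\Big(\frac{t_{k}}{\psi_{k}},\frac{2a_{k}-t_{k}}{2a_{k}-\psi_{k}}\Big)\Big)_{+},\qquad b:=\sum_{k}\psi_{k}'\theta_{k},\qquad z:=\eta(x_{2})Z_{b}.
\end{align*}
The function $\theta_{k}$ is Lipschitz, takes values in $[0,1]$ and vanishes outside the $k$-th strip. It satisfies $\int\abs{\nabla\theta_{k}}\,\ud x_{2}\leq C$ for each $x_{1}$. The field $z$ is continuous and has zero normal trace on $\partial Q$. By \eqref{burgers} and \eqref{linear profile}, applied on each strip to $\psi_{k}$ and to $\psi_{k}-2a_{k}$,
\begin{align*}
\dv z=\eta'(x_{2})-\sum_{k}\big(1+(\psi_{k}'\theta_{k})^{2}\big)^{-3/2}\psi_{k}''\theta_{k}.
\end{align*}
The terms of this sum are uniformly bounded and live on disjoint strips. By \eqref{upper bounds}, the $k$-th term has norm at most $Ca_{k}$ in $\W^{1,1}(Q)$. So $\dv z\in\W^{1,1}(Q)\cap\Ell^{\infty}(Q)$. Likewise,
\begin{align*}
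u:=\sum_{k}a_{k}\min\big((t_{k}/\psi_{k})_{+},1\big)\in\W^{1,1}(Q)\cap\Ell^{\infty}(Q).
\end{align*}
On $A_{k}:=\{0<t_{k}<\psi_{k}\}$ the gradient of $u$ is a positive multiple of $z$, and it vanishes almost everywhere outside these sets. Thus $u$ is the minimizer for $f:=u-\dv z$, and each dual solution equals $z$ almost everywhere on $A_{k}$. There $\abs{\partial_{2}z_{1}}\geq c\abs{\psi_{k}'}/\psi_{k}$. By \eqref{lower bound}, the integral of $\abs{\partial_{2}z_{1}}^{2}$ over $A_{k}\cap[-1/2,1/2]^{n}$ is at least $ca_{k}\log(1/a_{k})$, and the sum of these numbers diverges.
\end{proof}

\subsection{Optimality of the dimension}

The last example uses the Simons cone, together with the vector field by which De Philippis and Paolini \cite{DP} proved its minimality.

\begin{proposition}\label{sharp dimension}
Let $n\geq8$, and let $\Omega$ be the product of the unit ball of $\R^{8}$ and $(0,1)^{n-8}$. Then there is a quadratic polynomial $f$ for which no dual solution is continuous in $\Omega$.
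\end{proposition}
\begin{proof}
Write $x=(x',x'')\in\R^{4}\times\R^{4}$ for the first eight variables, and set $s:=\abs{x'}$, $t:=\abs{x''}$ and $E:=\Omega\cap\{s>t\}$. The unit vector field
\begin{align*}
\xi:=\frac{(s^{2}x',-t^{2}x'')}{(s^{6}+t^{6})^{1/2}}\qquad\text{satisfies}\qquad\dv\xi=\frac{3(s^{2}-t^{2})^{2}(s^{4}-t^{4})}{(s^{6}+t^{6})^{3/2}},
\end{align*}
and on $\{s=t\neq0\}$ it is the inner normal of $E$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and equal to $1$ near $1$. Define
\begin{align*}
\zeta:=\xi-\chi(\abs{x})\abs{x}^{-2}(\xi\cdot x)x,
\end{align*}
regarded as a field on $\Omega$. Then $\zeta\in\W^{1,1}(\Omega;\R^{n})$, $\abs{\zeta}\leq1$ and $\zeta\cdot\nu_{\Omega}=0$. Also $\zeta-\xi=(s^{4}-t^{4})k(x)x$ for a smooth function $k$. Hence $\zeta=\xi$ on $\{s=t\}$, and $\abs{\dv(\zeta-\xi)}\leq C\abs{s^{2}-t^{2}}$. So if $f:=\lambda(s^{2}-t^{2})$ with $\lambda$ large, then $f+\dv\zeta$ has the sign of $s-t$. For each $w\in\BV(\Omega)$ with $0\leq w\leq1$ it follows that
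\begin{align}\label{cone minimizes}
\abs{Dw}(\Omega)-\int_{\Omega}fw\geq-\int_{\Omega}(f+\dv\zeta)w\geq-\int_{E}(f+\dv\zeta)=P(E;\Omega)-\int_{E}f.
\end{align}

Let $u$ be the minimizer for $f$, and let $w_{\tau}:=\min(u_{+}/\tau,1)$ for $\tau>0$. The coarea formula gives $\abs{Du}(\Omega)=\tau\abs{Dw_{\tau}}(\Omega)+\abs{D(u-\tau w_{\tau})}(\Omega)$. Since \eqref{subgradient} is an equality for $u$, it must be an equality for $w_{\tau}$. So for $w=w_{\tau}$ the left-hand side of \eqref{cone minimizes} equals $-\int_{\Omega}uw_{\tau}$. Letting $\tau\downarrow0$, we obtain
\begin{align*}
P(E;\Omega)\leq\int_{E}f-\int_{\Omega}u_{+}\leq\int_{E}(f-u).
\end{align*}
Suppose that $z$ is a dual solution that is continuous in $\Omega$. Approximating $\ind_{E}$ strictly in $\BV(\Omega)$ by smooth functions shows that
\begin{align*}
\int_{E}(f-u)=\int_{\Omega\cap\partial E}z\cdot\xi\,\ud\Ha^{n-1}.
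\end{align*}
As $\abs{z}\leq1$, it follows that $z=\xi$ on $\Omega\cap\{s=t\neq0\}$. But $\xi$ is homogeneous of degree zero in $x$ and is not constant on this set. So $z$ is discontinuous at the points of $\Omega$ where $x=0$, a contradiction.
\end{proof}

\end{document}
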